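\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{question}[defin]{Question}
\newtheorem{remark}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{hypothesis}[defin]{Hypothesis}

\newcommand{\K}{\mathbf{K}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Iint}{I^{\mathrm{int}}}
\newcommand{\fct}[2]{{}^{#1}#2}
\newcommand{\seq}[1]{\langle #1 \rangle}
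\newcommand{\wh}{\widehat}

\title[Gaps in the existence spectrum]{Gaps in the existence spectrum of $\mu$-abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\mu$ regular and uncountable, we show that every $\mu$-abstract elementary class can be replaced by one with the same number of models in each infinite cardinality, and in which internal size and cardinality agree above $\mu$. This gives, in ZFC, a large accessible category that is not LS-accessible, answering a question of Beke and Rosick\'y. It also gives a counterexample, with amalgamation, to eventual categoricity in internal size.

We then find the exact set-theoretic content of two theorems of Lieberman, Rosick\'y, and Vasey. Every large accessible category is weakly LS-accessible if and only if the singular cardinal hypothesis holds eventually. In every accessible category the sufficiently large presentability ranks are successors if and only if, for each regular $\mu$, all sufficiently large weakly inaccessible cardinals are $\mu$-closed. Relative to large cardinals, both statements are independent of ZFC. Finally, we remove the assumption that all morphisms are monomorphisms from the known existence theorems for well accessible categories.
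\end{abstract}

\maketitle

\section{Introduction}

Accessible categories have no distinguished underlying set functor, but their objects can still be measured. The \emph{presentability rank} of an object is the least regular $\kappa$ for which it is $\kappa$-presentable. Its \emph{internal size} is the predecessor of that rank, or the rank itself if this is a limit cardinal. In an abstract elementary class (AEC), the internal size of a large model is its cardinality. In the $\mu$-AECs of \cite{BGLRV}, which up to equivalence are the accessible categories whose morphisms are monomorphisms, the two notions separate. For instance, there is exactly one complex Hilbert space of each uncountable internal size, and there is none whose cardinality has countable cofinality.

Lieberman, Rosick\'y, and Vasey compared the two notions in \cite{LRV19}. They proved several regularity theorems for internal sizes from instances of the singular cardinal hypothesis (SCH), and proposed internal size as the right measure for model theory beyond AECs. The purpose of this paper is to find out how far those theorems extend. We answer the following questions:

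\begin{enumerate}
\item Is every large accessible category \emph{LS-accessible}, that is, does it have objects of all sufficiently large internal sizes?
\item Is it at least \emph{weakly} LS-accessible, that is, does this hold for regular internal sizes?
\item Must all sufficiently large presentability ranks in an accessible category be successors?
\item Does the eventual categoricity conjecture hold for $\mu$-AECs when it is stated for internal sizes?
\end{enumerate}

The first question is due to Beke and Rosick\'y \cite[\S2, \S4]{BR}. The answer is positive for locally presentable categories \cite[4.6]{BR} and for accessible categories with directed colimits whose morphisms are monomorphisms \cite[2.7]{LR}. Under SCH, it is positive for $\mu$-AECs admitting intersections \cite[5.8]{LRV19} and, more generally, for well accessible categories whose morphisms are monomorphisms \cite{LRV20}. We show in ZFC that the general answer is negative. For each uncountable regular $\mu$ there is a $\mu$-AEC $\K_\mu$ that has a model of internal size $\lambda > \mu$ exactly when $\lambda = \lambda^{<\mu}$ (Theorem \ref{kmu-thm}).

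This follows from a general construction (Theorem \ref{transfer-thm}). Given a $\mu$-AEC $\K$, attach a copy of the natural numbers, with the successor function, to each element of each model. The isomorphism types do not change. However, every model acquires so many submodels that its internal size becomes equal to its cardinality. Thus any behavior of the number of models that occurs for cardinalities also occurs for internal sizes.

On the second question, the best earlier result that we know is in \cite{LRV20}: if SCH holds above some cardinal, a hypothesis denoted ESCH, then a large accessible category has objects of every internal size of sufficiently high cofinality. It is left open there whether this is provable in ZFC. We show that it is \emph{equivalent} to ESCH, as is weak LS-accessibility of the single class $\K_{\aleph_1}$ (Corollary \ref{esch-cor}). In the positive direction, we prove that every large well accessible category is weakly LS-accessible in ZFC, and LS-accessible under ESCH, with no condition on its morphisms (Corollary \ref{well-acc-cor}).

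The third question has a positive answer under GCH \cite[2.3(5)]{BR}. By \cite[3.11]{LRV19}, it is enough that large weakly inaccessible cardinals be $\mu$-closed, where $\mu$ is the index of accessibility, and the authors note that they know no counterexample. We prove the converse of their result, one cardinal at a time. There is a $\mu$-AEC in which a weakly inaccessible $\lambda > 2^{<\mu}$ is a presentability rank if and only if it is not $\mu$-closed (Theorem \ref{limit-thm}). It follows that, relative to large cardinals, ZFC decides neither the second question nor the third (Corollary \ref{indep-cor}).

The fourth question comes from \cite[\S6]{BGLRV}. It is Question 1.2 of \cite{LRV19}, where the version for cardinalities is refuted, and it is described as open in \cite{LRV20}. The class $\K_\mu$ gives a negative answer. It has amalgamation, joint embedding, and no maximal models. It is categorical in internal size at a proper class of successor cardinals, and fails to be so at another proper class of successor cardinals (Corollary \ref{categ-cor}). By contrast, a proof of Shelah's conjecture for AECs, the case $\mu = \aleph_0$, has recently been announced \cite{OAI}. We make no use of that work.

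Section \ref{examples-sec} has two more examples. The first prescribes the cofinalities at which gaps occur. The second shows that gaps occur even in accessible categories with products, so that a remark in \cite[4.7(2)]{BR} needs to be corrected. An appendix treats locally polypresentable categories. One problem from \cite{LRV19} that we do not settle is whether ZFC proves LS-accessibility for large $\mu$-AECs admitting intersections (see Question \ref{open-q}).

The reader is assumed to know the basic theory of accessible categories, as in \cite{AR} or \cite{MP}. The facts on $\mu$-AECs that we need are recalled below.

\section{Preliminaries on cardinal arithmetic}

Throughout, $\mu$ is a regular cardinal. We freely use the identities $(\theta^{<\mu})^{<\mu} = \theta^{<\mu}$ (for $\theta$ infinite) and $\mu^{<\mu} = 2^{<\mu}$. We write $\fct{<\mu}{X}$ for the set of sequences from $X$ of length less than $\mu$, and $[X]^{<\kappa}$ for the set of subsets of $X$ of cardinality less than $\kappa$. The following terms are from \cite{LRV19, LRV20}.

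\begin{defin} \
\begin{enumerate}
\item A cardinal $\lambda \ge \mu$ is \emph{$\mu$-closed} if $\theta^{<\mu} < \lambda$ whenever $\theta < \lambda$. It is \emph{almost $\mu$-closed} if $\theta^{<\mu} \le \lambda$ whenever $\theta < \lambda$.
\item ESCH is the statement that $\rho^{\cf(\rho)} = \rho^+ + 2^{\cf(\rho)}$ for all sufficiently large cardinals $\rho$.
\end{enumerate}
\end{defin}

We need to know that ESCH is decided by countable powers. This is a routine variant of Silver's theorem, which we derive from its local form.

\begin{fact}[{\cite[8.14]{Jech}}]\label{silver}
Let $\rho$ be a singular cardinal of uncountable cofinality such that $\sigma^{\cf(\rho)} < \rho$ for all $\sigma < \rho$. Let $\seq{\rho_\alpha : \alpha < \cf(\rho)}$ be an increasing continuous sequence of cardinals with limit $\rho$. If $\rho_\alpha^{\cf(\rho_\alpha)} = \rho_\alpha^+$ for stationarily many $\alpha$, then $\rho^{\cf(\rho)} = \rho^+$.
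\end{fact}

\begin{lem}\label{esch-lem}
The following are equivalent:
\begin{enumerate}
\item ESCH.
\item $\lambda^{\aleph_0} = \lambda$ for all sufficiently large regular $\lambda$.
\item There is an infinite $\lambda_1$ such that $\rho^\kappa \le \rho^+ + 2^\kappa$ for all $\rho \ge \lambda_1$ and all infinite $\kappa$.
\end{enumerate}
If they hold, then every sufficiently large $\lambda$ is almost $\mu$-closed, is $\mu$-closed if it is a limit cardinal, and satisfies $\lambda^{<\mu} = \lambda$ if $\cf(\lambda) \ge \mu$.
\end{lem}
\begin{proof}
Assume (3), and let $\lambda > \lambda_1 + 2^{<\mu}$. For $\lambda_1 \le \rho < \lambda$ we have $\rho^{<\mu} \le \rho^+ + 2^{<\mu} \le \lambda$, and the last inequality is strict if $\lambda$ is a limit cardinal. If $\cf(\lambda) \ge \mu$, then every member of $\fct{<\mu}{\lambda}$ is bounded, so $\lambda^{<\mu} = \lambda$. This proves the final assertion, and hence (2). Taking $\kappa = \cf(\rho)$ in (3) and using K\"onig's theorem gives (1).

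Now assume (1) or (2). In either case there is an infinite $\lambda_0$ such that $\rho^{\aleph_0} = \rho^+$ for all $\rho > \lambda_0$ of countable cofinality. Put $\lambda_1 := 2^{\lambda_0}$. We prove (3) by induction on $\rho \ge \lambda_1$. We have $\lambda_1^\kappa = \lambda_1 + 2^\kappa$, and the successor step follows from Hausdorff's formula $(\rho^+)^\kappa = \rho^+ \cdot \rho^\kappa$.

Let $\rho > \lambda_1$ be a limit cardinal. We may assume $2^\kappa < \rho$, since otherwise $\rho^\kappa = 2^\kappa$. By induction, $\sigma^\kappa < \rho$ for all $\sigma < \rho$. If $\cf(\rho) > \kappa$, this gives $\rho^\kappa = \rho$. Otherwise $\rho$ is singular and $\rho^\kappa = \rho^{\cf(\rho)}$ by \cite[5.20]{Jech}. If $\cf(\rho) = \aleph_0$, this is $\rho^+$ by the choice of $\lambda_0$. If $\cf(\rho) > \aleph_0$, it is $\rho^+$ by Fact \ref{silver}, applied with the indices $\alpha$ of countable cofinality.
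\end{proof}

For independence results we use the following theorem of Golshani and Hayut, which builds on work of Foreman and Woodin \cite{FW}.

\begin{fact}[{\cite[\S6]{GH}}]\label{gh-fact}
Suppose it is consistent that GCH holds and there is a strong cardinal with infinitely many inaccessible cardinals above it. Then it is consistent with ZFC that $2^\theta$ is weakly inaccessible for every infinite cardinal $\theta$.
\end{fact}

\section{Existence in accessible categories}

We write $r_{\ck}(M)$ for the presentability rank of $M$ in $\ck$. A category is \emph{large} if it has a proper class of isomorphism types. It is \emph{well accessible} if it is $\kappa$-accessible for all sufficiently large regular $\kappa$ \cite[2.1]{BR}.

The definition of LS-accessibility in \cite{BR, LRV20} asks for objects of rank $\lambda^+$, while that in \cite{LRV19} asks for objects of internal size $\lambda$. These differ only at weakly inaccessible $\lambda$. Our existence results produce rank $\lambda^+$ and our nonexistence results exclude internal size $\lambda$, so either definition may be used.

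\begin{defin}[{\cite[2.2]{BGLRV}}]
A \emph{$\mu$-AEC} $\K$ is a class of structures in a vocabulary $\tau$ with arities less than $\mu$, together with a partial order $\lea$ that implies the substructure relation. Both are invariant under isomorphism, and the following hold:
\begin{enumerate}
\item (Coherence) If $M_0 \subseteq M_1 \lea M_2$ and $M_0 \lea M_2$, then $M_0 \lea M_1$.
\item (Chain axioms) The union of a $\mu$-directed system in $(\K, \lea)$ belongs to $\K$ and is the least upper bound of the system.
\item (LST) For some $\lambda = \lambda^{<\mu} \ge |\tau| + \mu$, every subset $A$ of every $M \in \K$ is contained in some $M_0 \lea M$ of cardinality at most $|A|^{<\mu} + \lambda$. The least such $\lambda$ is $\LS(\K)$.
\end{enumerate}
The morphisms of $\K$ are the embeddings $f : M \to N$ with $f[M] \lea N$, and $UM$ denotes the universe of $M$.
\end{defin}

Note that always $\LS(\K) \ge 2^{<\mu}$. We allow finitely many sorts, coded as usual by unary predicates, so that $UM$ is the disjoint union of the sorts.

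\begin{fact}[{\cite[4.2, 4.3, 4.5]{LRV19}}]\label{pres-fact}
Let $\K$ be a $\mu$-AEC. Then $\K$ is an accessible category. For $M \in \K$ and regular $\kappa \ge \mu$:
\begin{enumerate}
\item $M$ is $\kappa$-presentable if and only if, whenever $M \lea \bigcup_{i \in I} N_i$ for a $\kappa$-directed system $\seq{N_i : i \in I}$, there is $i$ with $M \lea N_i$. By coherence, it suffices to find $i$ with $UM \subseteq UN_i$.
\item If $|UM| < \kappa$, then $M$ is $\kappa$-presentable.
\end{enumerate}
\end{fact}

The next three results apply in two settings at once.

\begin{hypothesis}\label{hyp}
One of the following holds:
\begin{enumerate}
\item[(a)] $\ck$ is a $\mu$-accessible category, $\ca$ is a small full subcategory of representatives of its $\mu$-presentable objects, $UM := \coprod_{A \in \ca} \ck(A, M)$, and $\nu(\ck) := (|\operatorname{Mor} \ca| + \mu)^{<\mu}$.
\item[(b)] $\ck$ is a $\mu$-AEC, $UM$ is the universe of $M$, and $\nu(\ck) := \LS(\ck)$.
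\end{enumerate}
\end{hypothesis}

In both cases $U : \ck \to \Set$ preserves $\mu$-directed colimits. Moreover, for each $\chi$ there is only a set of isomorphism types of objects with $|UM| \le \chi$. In case (a) this is because the canonical functor from $\ck$ to presheaves on $\ca$ is full and faithful \cite[2.8]{AR}. The following lemma is standard (compare \cite[2.3.10]{MP}).

\begin{lem}\label{raise-lem}
Assume Hypothesis \ref{hyp}, and let $\chi = \chi^{<\mu} \ge \nu(\ck)$. Then $\ck$ is $\chi^+$-accessible, and $|UM| \le \chi$ for every $\chi^+$-presentable $M$.
\end{lem}
\begin{proof}
We first write an arbitrary $M$ as a $\chi^+$-directed colimit of $\chi^+$-presentable objects $M'$ with $|UM'| \le \chi$. In case (b), take all $M' \le_{\ck} M$ of cardinality at most $\chi$. In case (a), write $M$ as the colimit of a $\mu$-directed system $\seq{A_i : i \in I}$ in $\ca$. Since $\chi = \chi^{<\mu}$, every subset of $I$ of size at most $\chi$ lies in a $\mu$-directed $J \subseteq I$ of size at most $\chi$. The colimits of the subsystems indexed by these $J$ are as required.

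If $M$ is $\chi^+$-presentable, then it is a retract of one of the $M'$, so $|UM| \le \chi$. In particular there is only a set of such $M$ up to isomorphism.
\end{proof}

The proof of the next theorem follows those of \cite[3.12]{LRV19} and \cite[4.11]{BR}. The change is that we measure objects by their images in one fixed large object, which makes monomorphisms unnecessary.

\begin{thm}\label{exist-thm}
Assume Hypothesis \ref{hyp}, with $\ck$ large. Let $\lambda > \nu(\ck)$ be regular or $\mu$-closed. If $\ck$ is $\lambda^+$-accessible, then it has an object of presentability rank $\lambda^+$.
\end{thm}
\begin{proof}
Let $\chi := \lambda^{<\mu}$ and fix $N$ with $|UN| > \chi$. Write $N$ as a $\lambda^+$-directed colimit $\seq{\phi_i : N_i \to N \mid i \in I}$ of $\lambda^+$-presentable objects. Let $S_i$ be the image of $U\phi_i$. The sets $S_i$ increase with $i$ and cover $UN$. By Lemma \ref{raise-lem}, each has cardinality at most $\chi$, so none is all of $UN$.

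Suppose first that $\lambda$ is regular. As $I$ is $\lambda^+$-directed, we can choose an increasing sequence $\seq{i_\alpha : \alpha < \lambda}$ along which the sets $S_{i_\alpha}$ strictly increase. The chain $\seq{N_{i_\alpha} : \alpha < \lambda}$ is $\lambda$-directed, so it has a colimit $M$, with coprojections $u_\alpha$. By \cite[1.16]{AR}, $M$ is $\lambda^+$-presentable. Let $h : M \to N$ satisfy $h u_\alpha = \phi_{i_\alpha}$ for all $\alpha$. If $M$ were $\lambda$-presentable, we would have $\id_M = u_\alpha v$ for some $\alpha$ and $v$. Then $h = \phi_{i_\alpha} v$, so $\phi_{i_{\alpha + 1}} = \phi_{i_\alpha} v u_{\alpha + 1}$ and $S_{i_{\alpha+1}} \subseteq S_{i_\alpha}$. This is a contradiction, so $r_{\ck}(M) = \lambda^+$.

Suppose now that $\lambda$ is singular and $\mu$-closed. Choose $i$ with $|S_i| \ge \lambda$. If $N_i$ were $\kappa$-presentable for a regular $\kappa < \lambda$, Lemma \ref{raise-lem} would give
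\[
|S_i| \le |UN_i| \le (\kappa + \nu(\ck))^{<\mu} < \lambda.
\]
Hence $r_{\ck}(N_i) = \lambda^+$.
\end{proof}

\begin{cor}\label{exist-cor}
Assume Hypothesis \ref{hyp}, with $\ck$ large. If $\lambda = \lambda^{<\mu} > \nu(\ck)$ is regular or $\mu$-closed, then $\ck$ has an object of presentability rank $\lambda^+$.
\end{cor}
\begin{proof}
Combine Lemma \ref{raise-lem} and Theorem \ref{exist-thm}.
\end{proof}

For $\mu$-AECs, Corollary \ref{exist-cor} is already contained in \cite[3.15, 4.11]{LRV19}. The next corollary was known when all morphisms are monomorphisms; see \cite[3.14]{LRV19} and \cite{LRV20}.

\begin{cor}\label{well-acc-cor}
Every large well accessible category is weakly LS-accessible. Under ESCH it is LS-accessible. In particular, both conclusions apply to every large accessible category with directed colimits.
\end{cor}
\begin{proof}
Fix $\mu$ such that the category is $\mu$-accessible. Theorem \ref{exist-thm} applies to all sufficiently large regular $\lambda$. Under ESCH it also applies to all sufficiently large singular $\lambda$, by Lemma \ref{esch-lem}. Accessible categories with directed colimits are well accessible by \cite[4.1]{BR}.
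\end{proof}

\section{Presentability in covers of $\mu$-AECs}

From here until the appendix, $\mu$ is \emph{uncountable} as well as regular.

\begin{defin}
A \emph{ray} is a structure $(R, s)$ isomorphic to $(\omega, n \mapsto n + 1)$. Its \emph{origin} is the element outside the range of $s$.
\end{defin}

The origin is not named in the vocabulary. Deleting it from a ray therefore leaves a substructure, which is again a ray. If one ray is a substructure of another, it is a final segment, and so has finite complement.

\begin{lem}\label{ray-lem}
An $\aleph_1$-directed system of rays, ordered by substructure, has a largest member.
\end{lem}
\begin{proof}
Otherwise directedness gives a sequence $R_0 \subsetneq R_1 \subsetneq \cdots$ in the system. It has an upper bound $R$ in the system, and $R \setminus R_0$ is infinite, which is impossible.
\end{proof}

\begin{defin}
Let $\K$ be a $\mu$-AEC. A \emph{cover} of $M \in \K$ is a two-sorted structure $\wh{M} = (M, Y, \pi, s)$ such that:
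\begin{enumerate}
\item $\pi : Y \to UM$ and $s : Y \to Y$ satisfy $\pi s = \pi$.
\item For each $a \in UM$, the fiber $(\pi^{-1}(a), s)$ is a ray.
\end{enumerate}
We call $M$ the \emph{base} of $\wh{M}$. Let $\K^\sharp$ be the class of all covers of members of $\K$. Set $\wh{M} \le_{\K^\sharp} \wh{N}$ if $\wh{M}$ is a substructure of $\wh{N}$ and the bases satisfy $M \lea N$.
\end{defin}

We do not require a fiber of $\wh{M}$ to be the whole of the corresponding fiber of $\wh{N}$.

\begin{lem}\label{cover-lem}
If $\K$ is a $\mu$-AEC, then $\K^\sharp$ is a $\mu$-AEC with $\LS(\K^\sharp) \le \LS(\K)$. If $\K$ has amalgamation or joint embedding, then so does $\K^\sharp$.
\end{lem}
\begin{proof}
Invariance under isomorphism and coherence are inherited from $\K$.

Let $\seq{\wh{M}_i : i \in I}$ be a $\mu$-directed system. The union $M$ of the bases is in $\K$. For $a \in UM$, the indices $i$ with $a \in UM_i$ form a nonempty upward closed subset of $I$, which is $\mu$-directed. By Lemma \ref{ray-lem}, the union of the fibers over $a$ is a ray. So $\bigcup_i \wh{M}_i$ is a cover of $M$. It is the least upper bound of the system by the chain axioms of $\K$.

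Let $\wh{M} = (M, Y, \pi, s)$ and $A \subseteq U\wh{M}$. Choose $M_0 \lea M$ containing $(A \cap UM) \cup \pi[A \cap Y]$, of cardinality at most $|A|^{<\mu} + \LS(\K)$. The restriction of $\wh{M}$ to $UM_0 \cup \pi^{-1}[UM_0]$ contains $A$ and obeys the same bound. This proves LST.

Identify each fiber with $\omega$. A morphism $\wh{M} \to \wh{N}$ is then the same as a pair $(f, d)$, where $f : M \to N$ is a morphism of $\K$ and $d : UM \to \omega$ is any function. The pair sends the point $n$ over $a$ to the point $n + d(a)$ over $f(a)$. Composition is given by
\[
(g, e) \circ (f, d) = (g f,\ d + e \circ f).
\]
In particular every morphism of $\K$ lifts, so joint embedding is preserved.

For amalgamation, let $(f_\ell, d_\ell) : \wh{M}_0 \to \wh{M}_\ell$ for $\ell = 1, 2$. Choose $g_\ell : M_\ell \to N$ in $\K$ with $g_1 f_1 = g_2 f_2$. Since the $f_\ell$ are injective, there are $e_\ell : UM_\ell \to \omega$ with $e_1 \circ f_1 = d_2$ and $e_2 \circ f_2 = d_1$. Both composites $(g_\ell, e_\ell) \circ (f_\ell, d_\ell)$ equal $(g_1 f_1, d_1 + d_2)$.
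\end{proof}

Write $I(\K, \lambda)$ for the number of isomorphism types of cardinality $\lambda$ in $\K$, and $\Iint(\K, \lambda)$ for the number of internal size $\lambda$.

\begin{thm}\label{transfer-thm}
Let $\K$ be a $\mu$-AEC. Every member of $\K^\sharp$ of cardinality $\lambda \ge \mu$ has presentability rank $\lambda^+$. For every $\lambda > \mu$,
\[
\Iint(\K^\sharp, \lambda) = I(\K^\sharp, \lambda) = I(\K, \lambda).
\]
\end{thm}
\begin{proof}
Each $M \in \K$ has a cover, and two covers are isomorphic exactly when their bases are. Fibers are countable, so a cover has uncountable cardinality $\lambda$ exactly when its base does. This gives the second equality.

Let $\wh{M}$ have cardinality $\lambda \ge \mu$. It is $\lambda^+$-presentable by Fact \ref{pres-fact}. Let $\kappa$ be regular with $\mu \le \kappa \le \lambda$. For $A \in [UM]^{<\kappa}$, obtain $\wh{M}_A$ from $\wh{M}$ by deleting the origin of the fiber over $a$ for every $a \in UM \setminus A$. Each $\wh{M}_A$ is a cover of the same base $M$, and $A \subseteq B$ implies $\wh{M}_A \le_{\K^\sharp} \wh{M}_B$. These covers form a $\kappa$-directed system with union $\wh{M}$. Since $|UM| = \lambda \ge \kappa$, none of them is all of $\wh{M}$. So $\wh{M}$ is not $\kappa$-presentable.

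The case $\kappa = \mu$ also excludes ranks below $\mu$. Hence the rank of $\wh{M}$ is $\lambda^+$. Finally, covers of cardinality less than $\mu$ are $\mu$-presentable, so they have internal size at most $\mu$. The first equality follows.
\end{proof}

\begin{remark}
A countable union of rays can be a copy of $\mathbb{Z}$, which is why $\mu$ must be uncountable. A decreasing sequence of rays can have empty intersection, so $\K^\sharp$ does not admit intersections once $\K$ has a nonempty model. The positive theorems quoted in the introduction therefore do not apply to the classes we construct.

If $\K$ has nonempty finite models, their covers are countably infinite. Discarding the finite models of $\K$ before forming covers gives a class with $I(\K, \lambda)$ models in \emph{every} infinite cardinality $\lambda$.
\end{remark}

\section{LS-accessibility and eventual categoricity}

We apply Theorem \ref{transfer-thm} to a presentation of the category of sets and injections in which the universe attached to a set $X$ includes all of $\fct{<\mu}{X}$.

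\begin{defin}
Let $\BT_\mu$ be the class of two-sorted structures $(X, T, (c_\alpha)_{\alpha < \mu})$ in which $|X| \ge \mu$ and the functions $c_\alpha : \fct{\alpha}{X} \to T$ together form a bijection from $\fct{<\mu}{X}$ onto $T$. Order $\BT_\mu$ by substructure. Let $\K_\mu := (\BT_\mu)^\sharp$.
\end{defin}

\begin{thm}\label{kmu-thm}
$\K_\mu$ is a large $\mu$-AEC with $\LS(\K_\mu) = 2^{<\mu}$. It has amalgamation, joint embedding, and no maximal models. For every $\lambda > \mu$, $\Iint(\K_\mu, \lambda)$ is the number of cardinals $\theta \ge \mu$ with $\theta^{<\mu} = \lambda$. In particular:
\begin{enumerate}
\item If $\lambda < \lambda^{<\mu}$, then $\Iint(\K_\mu, \lambda) = 0$.
\item If $\lambda = \lambda^{<\mu}$ and $\lambda$ is $\mu$-closed, then $\Iint(\K_\mu, \lambda) = 1$.
\item If $\lambda = \lambda^{<\mu}$ and $\lambda$ is not $\mu$-closed, then $\Iint(\K_\mu, \lambda) \ge 2$.
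\end{enumerate}
\end{thm}
\begin{proof}
We check that $\BT_\mu$ is a $\mu$-AEC. Coherence is trivial. The chain axioms hold because a sequence of length less than $\mu$ in a $\mu$-directed union lies in one member of the system. Given a subset $A$ of a model, choose $X_0 \subseteq X$ with $\mu \le |X_0| \le |A| + \mu$ that contains $A \cap X$ and the entries of all sequences coded by $A \cap T$. The substructure generated by $X_0$ is in $\BT_\mu$, contains $A$, and has cardinality at most $|A|^{<\mu} + 2^{<\mu}$. So $\LS(\BT_\mu) = 2^{<\mu}$.

Morphisms of $\BT_\mu$ correspond to injections between the sorts $X$. Hence $\BT_\mu$ is large and has amalgamation, joint embedding, and no maximal models. These properties pass to $\K_\mu$ by Lemma \ref{cover-lem} and the fact that morphisms lift.

A member of $\BT_\mu$ is determined up to isomorphism by $\theta = |X|$, and its cardinality is $\theta^{<\mu}$. Theorem \ref{transfer-thm} now gives the formula for $\Iint$. If $\theta^{<\mu} = \lambda$ for some $\theta$, then $\lambda^{<\mu} = \lambda$, which proves (1). If $\lambda^{<\mu} = \lambda$, then $\theta = \lambda$ is a solution, and there is a smaller one exactly when $\lambda$ is not $\mu$-closed. This proves (2) and (3).
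\end{proof}

\begin{cor}\label{not-ls-cor}
$\K_{\aleph_1}$ is a large accessible category with no object of internal size $\lambda$ for any uncountable $\lambda$ of countable cofinality. In particular, it is not LS-accessible.
\end{cor}
\begin{proof}
For such $\lambda$ we have $\aleph_1 < \lambda < \lambda^{\aleph_0}$.
\end{proof}

\begin{cor}\label{categ-cor}
$\K_\mu$ is categorical in internal size $(\theta^{<\mu})^+$ for every $\theta \ge \mu$. If $\lambda > \mu$ and $\cf(\lambda) < \mu$, then $\K_\mu$ is not categorical in internal size $\lambda^+$, and it has at least two nonisomorphic models of internal size $\lambda^{<\mu}$.
\end{cor}
\begin{proof}
The cardinal $(\theta^{<\mu})^+$ is regular and $\mu$-closed, so it falls under case (2) of Theorem \ref{kmu-thm}. If $\cf(\lambda) < \mu$, then $\lambda^{<\mu} \ge \lambda^+$, so neither $\lambda^+$ nor $\lambda^{<\mu}$ is $\mu$-closed. Thus $\lambda^+$ falls under case (1) or (3), and $\lambda^{<\mu}$ under case (3).
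\end{proof}

So eventual categoricity in internal size cannot be repaired by restricting it to successor cardinals or to cardinals with $\lambda = \lambda^{<\mu}$. Nor does it help to read ``categorical'' as ``having at most one model''. The pattern in Theorem \ref{kmu-thm} is the one found in \cite[6.3]{LRV19} for the \emph{cardinalities} of Hilbert spaces.

Together with the results of Section 3, the class $\K_\mu$ determines which regular or $\mu$-closed internal sizes are guaranteed to occur.

\begin{cor}\label{sharp-cor}
Let $\lambda > 2^{<\mu}$ be regular or $\mu$-closed. The following are equivalent:
\begin{enumerate}
\item $\lambda = \lambda^{<\mu}$.
\item Every large $\ck$ as in Hypothesis \ref{hyp} with $\nu(\ck) < \lambda$ has an object of internal size $\lambda$.
\item $\K_\mu$ has a model of internal size $\lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
Corollary \ref{exist-cor} shows that (1) implies (2). Theorem \ref{kmu-thm} shows that (2) implies (3) and that (3) implies (1).
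\end{proof}

\begin{cor}\label{esch-cor}
The following are equivalent:
\begin{enumerate}
\item ESCH.
\item For every large accessible category there is a cardinal $\kappa$ such that the category has objects of all internal sizes of cofinality at least $\kappa$.
\item Every large accessible category is weakly LS-accessible.
\item $\K_{\aleph_1}$ is weakly LS-accessible.
\end{enumerate}
\end{cor}
\begin{proof}
That (1) implies (2) is the theorem of \cite{LRV20} quoted in the introduction. It also follows from Lemma \ref{esch-lem} and Corollary \ref{exist-cor}. Clearly (2) implies (3), and (3) implies (4). If (4) holds, then $\lambda^{\aleph_0} = \lambda$ for all sufficiently large regular $\lambda$ by Theorem \ref{kmu-thm}. Lemma \ref{esch-lem} then gives (1).
\end{proof}

Our existence results say nothing about singular cardinals that are not $\mu$-closed. Under ESCH these form a bounded set. In general we do not know the answers to the following.

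\begin{question}\label{open-q}
Does Corollary \ref{exist-cor} hold for singular $\lambda$ of the form $\theta^{<\mu}$ with $\theta < \lambda$? Does ZFC prove that every large well accessible category, or at least every large $\mu$-AEC admitting intersections, is LS-accessible?
\end{question}

\section{Limit presentability ranks}

We now prove the converse of the following result.

\begin{fact}[{\cite[3.11, 4.2]{LRV19}}]\label{succ-fact}
Let $\lambda > \mu$ be weakly inaccessible and $\mu$-closed. If $\ck$ is a $\mu$-accessible category, or a $\mu$-AEC with $\LS(\ck) < \lambda$, then no object of $\ck$ has presentability rank $\lambda$.
\end{fact}

The idea is to start with a model generated by a small set $X$ and to partition $\fct{<\mu}{X}$ into classes. An extension of the model may choose \emph{one} class and allow the sequences in it to have several codes. The original codes for that class are then no longer determined by $X$. The rank of the model must exceed the size of each class, but it need not exceed the supremum of these sizes. (The situation recalls the theorem of Erd\H{o}s and Tarski \cite{ET} that cellularity need not be attained at a weakly inaccessible cardinal.)

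\begin{defin}
Consider three-sorted structures $M = (X, Y, C; E, \pi, p)$, where $E$ is an equivalence relation on $\fct{<\mu}{X}$, and $\pi : Y \to \fct{<\mu}{X}$ and $p : C \to \fct{<\mu}{X}$ are functions. Call $t \in \fct{<\mu}{X}$ \emph{marked} if $t \mathrel{E} p(c)$ for some $c \in C$. Let $\BP_\mu$ be the class of those $M$ such that:
\begin{enumerate}
\item $|C| \le 1$.
\item $\pi$ is surjective.
\item Every unmarked sequence has only one preimage under $\pi$.
\end{enumerate}
Order $\BP_\mu$ by substructure.
\end{defin}

Formally, $E$ and the graphs of $\pi$ and $p$ are given by $\mu$ relation symbols of arity less than $\mu$, one for each choice of lengths. For $M, N \in \BP_\mu$, the relation $M \subseteq N$ says that the sorts of $M$ are included in those of $N$, and that $E^M$, $\pi^M$, $p^M$ are the restrictions of $E^N$, $\pi^N$, $p^N$. Note that $C^M$ may be empty while $C^N$ is not.

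\begin{lem}
$\BP_\mu$ is a $\mu$-AEC with $\LS(\BP_\mu) = 2^{<\mu}$.
\end{lem}
\begin{proof}
Coherence is trivial. In a $\mu$-directed union, any finitely many elements and sequences of length less than $\mu$ lie in a single member of the system. So $E$ is an equivalence relation in the union, and (1) and (2) hold there. If a sequence has two preimages in the union, it has two in some member. It is then marked in that member, and hence in the union. This proves the chain axioms.

Let $A \subseteq UM$. Let $X_0$ consist of $A \cap X$ and the entries of the sequences in $\pi[A \cap Y] \cup p[C]$, so that $|X_0| \le |A| + \mu$. Let $Y_0$ consist of $A \cap Y$ and one preimage of each member of $\fct{<\mu}{X_0}$. The substructure on $(X_0, Y_0, C)$ belongs to $\BP_\mu$, contains $A$, and has cardinality at most $|A|^{<\mu} + 2^{<\mu}$.
\end{proof}

\begin{lem}\label{mark-lem}
Let $M \in \BP_\mu$ with $C^M = \emptyset$, and let $\kappa \ge \mu$ be regular. Then $M$ is $\kappa$-presentable if and only if $X^M$ and all the $E^M$-classes have cardinality less than $\kappa$.
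\end{lem}
\begin{proof}
We use Fact \ref{pres-fact}. Note that $\pi^M$ is a bijection.

Suppose that the cardinality conditions hold, and let $M \subseteq N = \bigcup_{i \in I} N_i$ with the system $\kappa$-directed. Let $D$ be the set of sequences in $\fct{<\mu}{(X^M)}$ that are marked in $N$. Since $|C^N| \le 1$, the set $D$ is empty or a single $E^M$-class. Hence $|D| < \kappa$, and some $N_i$ contains $X^M \cup (\pi^M)^{-1}[D]$. Now let $y \in Y^M$ with $t := \pi^M(y) \notin D$. The sequence $t$ lies in $\fct{<\mu}{(X^{N_i})}$, so it has a preimage $y'$ in $N_i$. As $t$ is unmarked in $N$, we have $y = y'$. Thus $UM \subseteq UN_i$, and $M$ is $\kappa$-presentable.

Conversely, suppose that $M$ is $\kappa$-presentable. It is the $\kappa$-directed union of its substructures on the sets $X_0 \cup (\pi^M)^{-1}[\fct{<\mu}{X_0}]$, for $X_0 \in [X^M]^{<\kappa}$. So $|X^M| < \kappa$.

Let $D$ be an $E^M$-class. Extend $M$ to $N \in \BP_\mu$ by adding a point $c$ to the sort $C$, with $p(c) \in D$, and adding one new preimage of each $t \in D$ to the sort $Y$. For $A \in [D]^{<\kappa}$, obtain $N_A$ from $N$ by deleting the \emph{old} preimage of each $t \in D \setminus A$. The new preimages remain, so $N_A \in \BP_\mu$. The $N_A$ form a $\kappa$-directed system with union $N$. Hence $M \subseteq N_A$ for some $A$. This forces $A = D$, so $|D| < \kappa$.
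\end{proof}

\begin{thm}\label{limit-thm}
Let $\lambda > 2^{<\mu}$ be weakly inaccessible. The following are equivalent:
\begin{enumerate}
\item $\lambda$ is $\mu$-closed.
\item No $\mu$-accessible category, and no $\mu$-AEC $\K$ with $\LS(\K) < \lambda$, has an object of presentability rank $\lambda$.
\item $\BP_\mu$ has no model of presentability rank $\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Fact \ref{succ-fact} says that (1) implies (2), and (3) is a special case of (2). Suppose that (1) fails. Choose $\theta$ with $\mu \le \theta < \lambda \le \theta^{<\mu}$. There are pairwise disjoint sets $D_\kappa \subseteq \fct{<\mu}{\theta}$ with $|D_\kappa| = \kappa$, one for each regular $\kappa \in [\mu, \lambda)$. Let $E$ be the equivalence relation whose classes are the $D_\kappa$ and the singletons of the remaining sequences. Let $M \in \BP_\mu$ have $X^M = \theta$, $E^M = E$, and $C^M = \emptyset$.

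By Lemma \ref{mark-lem}, $M$ is $\lambda$-presentable, and is not $\kappa$-presentable for any regular $\kappa \in [\mu, \lambda)$. So its rank is $\lambda$, and (3) fails.
\end{proof}

\begin{cor}\label{succ-cor}
The following are equivalent:
\begin{enumerate}
\item In every accessible category, all sufficiently large presentability ranks are successors.
\item For every regular $\mu$, all sufficiently large weakly inaccessible cardinals are $\mu$-closed.
\end{enumerate}
\end{cor}
\begin{proof}
An uncountable rank that is not a successor is weakly inaccessible. Every accessible category is $\mu$-accessible for some uncountable $\mu$, and (2) is trivial for $\mu = \aleph_0$. Now apply Theorem \ref{limit-thm}.
\end{proof}

\begin{cor}\label{indep-cor}
Under the consistency assumption of Fact \ref{gh-fact}, the statements in Corollaries \ref{esch-cor} and \ref{succ-cor} are independent of ZFC. It is consistent that, simultaneously, $\K_{\aleph_1}$ is not weakly LS-accessible and $\BP_{\aleph_1}$ has models of arbitrarily large limit presentability rank.
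\end{cor}
\begin{proof}
All of the statements follow from GCH. In a model as in Fact \ref{gh-fact}, let $\theta$ be any uncountable strong limit cardinal of countable cofinality. Then $\theta^{\aleph_0} = 2^\theta$ is weakly inaccessible. It is not $\aleph_1$-closed, so it is a presentability rank in $\BP_{\aleph_1}$. Moreover $\theta^+ < \theta^{\aleph_0} = (\theta^+)^{\aleph_0}$, so $\K_{\aleph_1}$ has no model of internal size $\theta^+$.
\end{proof}

\section{Further examples}\label{examples-sec}

\subsection{Gaps at prescribed cofinalities}

The class $\K_\mu$ has gaps at all cofinalities below $\mu$. In fact one can choose any set of cofinalities. The counting argument below is the usual computation of the density of $[\lambda]^\kappa$ (see for example \cite{Koj}).

\begin{thm}\label{cof-thm}
Let $S$ be a set of infinite regular cardinals below $\mu$. There is a $\mu$-AEC $\K$ with $\LS(\K) = 2^{<\mu}$ such that, for every almost $\mu$-closed $\lambda > \mu$, the class $\K$ has a model of internal size $\lambda$ if and only if $\cf(\lambda) \notin S$.
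\end{thm}
\begin{proof}
Take unary function symbols $f_{\kappa, i}$ for $\kappa \in S$ and $i < \kappa$. For an element $b$ of a structure, put $B_\kappa(b) := \{f_{\kappa, i}(b) : i < \kappa\}$. Let $\BD_S$ consist of the structures $M$ with the following property: for each $\kappa \in S$ and each $A \subseteq UM$ of cardinality $\kappa$, there is $b \in UM$ with $B_\kappa(b) \subseteq A$ and $|B_\kappa(b)| = \kappa$. Order $\BD_S$ by substructure.

The chain axioms hold because each such $A$ has cardinality less than $\mu$. For LST, close a given set $A_0$ under the functions and under a choice of witnesses $b$. This takes $\mu$ steps and produces a set of cardinality at most $|A_0|^{<\mu} + 2^{<\mu}$. So $\BD_S$ is a $\mu$-AEC with $\LS(\BD_S) = 2^{<\mu}$. Let $\K := (\BD_S)^\sharp$. By Theorem \ref{transfer-thm}, it remains to determine when $\BD_S$ has a model with universe $\lambda$.

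Suppose that $\kappa := \cf(\lambda) \in S$, and consider any structure on $\lambda$. Let $\seq{\gamma_j : j < \kappa}$ be increasing and cofinal in $\lambda$. The set $\bigcup_{b < \gamma_j} B_\kappa(b)$ has cardinality less than $\lambda$, so we can choose distinct elements $a_j$ outside it, for $j < \kappa$. Let $A := \{a_j : j < \kappa\}$. If $b < \gamma_j$, then $B_\kappa(b) \cap A \subseteq \{a_i : i < j\}$. So $A$ has no witness, and the structure is not in $\BD_S$.

Suppose that $\cf(\lambda) \notin S$, and let $\kappa \in S$. Since $\lambda$ is almost $\mu$-closed, it has $\lambda$ bounded subsets of cardinality $\kappa$. Define the $f_{\kappa, i}$ so that $B_\kappa(b)$ runs through these subsets as $b$ runs through $\lambda$. If $A \subseteq \lambda$ has cardinality $\kappa$, then its first $\kappa$ elements form a bounded set, because $\cf(\lambda) \ne \kappa$. So $A$ has a witness, and the resulting structure is in $\BD_S$.
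\end{proof}

The theorem applies in ZFC to every strong limit $\lambda > \mu$. Under ESCH it applies to all sufficiently large $\lambda$, by Lemma \ref{esch-lem}.

\subsection{A category with products}

Beke and Rosick\'y show that the sets $M$ equipped with a bijection $M \to \fct{\omega}{M}$ form an LS-accessible category \cite[4.8]{BR}. We replace bijections by surjections.

\begin{thm}\label{prod-thm}
Let $\cc$ be the category of algebras $(M, (f_n)_{n < \omega})$, with unary operations, for which $a \mapsto \seq{f_n(a) : n < \omega}$ maps $M$ onto $\fct{\omega}{M}$. The morphisms are all homomorphisms. Then $\cc$ is a large accessible category with products, and it has no object of uncountable internal size $\lambda$ when $\lambda < \lambda^{\aleph_0}$.
\end{thm}
\begin{proof}
In the variety of all algebras of this type, $\cc$ is closed under products and $\aleph_1$-directed colimits. Consequently, for regular uncountable $\kappa$, an object of $\cc$ of cardinality less than $\kappa$ is $\kappa$-presentable in $\cc$. By closing off in $\omega_1$ steps, we see that each object is the $(2^{\aleph_0})^+$-directed union of its subalgebras that lie in $\cc$ and have cardinality at most $2^{\aleph_0}$. So $\cc$ is accessible.

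For any algebra $A$, let $FA$ be the set of well-founded terms built from the elements of $A$ with one $\omega$-ary symbol $c$. Extend the operations of $A$ to $FA$ by $f_n(c(t_0, t_1, \ldots)) := t_n$. Then $A \subseteq FA \in \cc$, so $\cc$ is large. If $A$ is a subalgebra of $M$, then $FA$ is a subalgebra of $FM$ and $FA \cap M = A$.

Let $M \in \cc$ be $\kappa$-presentable, with $\kappa$ regular and uncountable. A term involves only countably many elements of $M$. So $FM$ is the $\kappa$-directed union of the $FA$, where $A$ ranges over the subalgebras of $M$ of cardinality less than $\kappa$. The inclusion $M \to FM$ factors through some $FA$, whence $M = A$ and $|M| < \kappa$.

Thus an object has uncountable internal size $\lambda$ if and only if it has cardinality $\lambda$. In that case $\lambda = \lambda^{\aleph_0}$, by the definition of $\cc$.
\end{proof}

\begin{remark}
It is asserted in \cite[4.7(2)]{BR}, and repeated in the introduction of \cite{LRV19}, that large accessible categories with products are LS-accessible. Theorem \ref{prod-thm} shows that this is not so. The suggested argument replaces the left adjoint $F$ in the proof of \cite[4.6]{BR} by a weak left adjoint. That proof needs the rank of $FX$ to be at most the rank of $X$, and this can fail for a weak left adjoint. The theorem \cite[4.6]{BR} itself is unaffected.
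\end{remark}

\appendix

\section{Locally polypresentable categories}

The appendix of \cite{LRV19} proves weak LS-accessibility for large locally multipresentable categories, and for large locally polypresentable categories whose morphisms are monomorphisms. Corollary \ref{well-acc-cor} yields a common generalization.

A \emph{polycolimit} of a diagram $D$ is a set of cocones on $D$ with the following property. Every cocone on $D$ receives a morphism of cocones from exactly one member of the set, and any two such morphisms differ by a unique automorphism of that member. A category is \emph{locally polypresentable} if it is accessible and all small diagrams have polycolimits. This includes the locally multipresentable categories and the $\mu$-AECs admitting intersections (see \cite{LRVu}). The next lemma may well be known.

\begin{lem}\label{poly-lem}
Every locally polypresentable category is well accessible.
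\end{lem}
\begin{proof}
Let $\ck$ be $\mu$-accessible with polycolimits, and let $\kappa \ge \mu$ be regular. Let $D$ be a $\kappa$-small diagram of $\kappa$-presentable objects, and let $(P, \gamma)$ be a member of its polycolimit. We claim that $P$ is $\kappa$-presentable. Fix a $\kappa$-directed colimit $\seq{\phi_i : N_i \to N \mid i \in I}$.

Given $f : P \to N$, the cocone $f\gamma$ lifts to a cocone on $D$ with vertex some $N_i$. This lift has the form $h\gamma'$ for a member $(P', \gamma')$ of the polycolimit. Since $\phi_i h \gamma' = f\gamma$, we have $(P', \gamma') = (P, \gamma)$ and $f = \phi_i h \sigma$ for an automorphism $\sigma$. So $f$ factors through $\phi_i$.

Suppose next that $h, h' : P \to N_i$ satisfy $\phi_i h = \phi_i h'$. After increasing $i$, we may assume $h\gamma = h'\gamma$. Then $h' = h\sigma$ for an automorphism $\sigma$ of $(P, \gamma)$. As $\phi_i h \sigma = \phi_i h$, uniqueness gives $\sigma = \id_P$, so $h = h'$. This proves the claim.

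Let $\cb$ be the full subcategory of $\kappa$-presentable objects, which is essentially small by Lemma \ref{raise-lem}. By the claim, the comma category $\cb \downarrow N$ is $\kappa$-filtered for every object $N$. Since $\cb$ is full and contains the dense subcategory of $\mu$-presentable objects, it is dense. So every object is a $\kappa$-filtered colimit, and hence a $\kappa$-directed colimit, of objects of $\cb$. Therefore $\ck$ is $\kappa$-accessible.
\end{proof}

\begin{thm}
Every large locally polypresentable category is weakly LS-accessible. Under ESCH it is LS-accessible.
\end{thm}
\begin{proof}
Combine Lemma \ref{poly-lem} and Corollary \ref{well-acc-cor}.
\end{proof}

\end{document}
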